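\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{continuation}[theorem]{Continuation}
\newtheorem{concluding}[theorem]{Concluding Remarks}
\newtheorem{observ}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proofof}[theorem]{PROOF}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\done}[1]{\hfill$\Box_{\ref{#1}}$\medskip}

\title{Countable unions of basic open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a base of infinite cardinality $\mu$ for a topology $T$, closed
under finite intersections. No separation axiom is assumed. We prove in ZFC,
for every $\mu$, that the number of countable unions of members of $B$ is
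either $\mu$ or $\mu^{\aleph_0}$ (Theorem~\ref{main}). Shelah proved that if
$\lambda$ is strong limit of cofinality $\aleph_0$ and $|T|>\mu\ge\lambda$,
then $|T|\ge2^\lambda$. We find $2^\lambda$ open sets already among the
countable unions (Conclusion~\ref{strong}), and extend this to all
meet-continuous lattices (Theorem~\ref{lattice}). These proofs use no pcf
theory. Finally we determine all the cardinalities $\kappa>\mu$ of families of
sets that have a base of size at most $\mu$ and are closed under finite
intersections and countable unions: up to $2^\mu$, Shelah's gaps are the only
ones (Theorem~\ref{spectrum}).
\end{abstract}
\bigskip
\centerline{*\qquad *\qquad *}
\bigskip

Is there a dichotomy for open sets that holds whatever the size of the base?
By Shelah [Sh 454], a second countable space has either countably many or
continuum many open sets. The main result of [Sh 454a] is that if $\lambda$ is
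strong limit of cofinality $\aleph_0$, and a topology $T$ has a base $B$ with
$|T|>|B|\ge\lambda$, then $|T|\ge2^\lambda$. For general $|B|$ its proof rests
on the revised GCH theorem of [Sh 460]. As explained in [Sh 454a], linear
orders with a prescribed number of Dedekind cuts obstruct such a theorem at
other cardinals. We shall obtain a dichotomy at every cardinal by counting
only the countable unions of basic sets, and show that at Shelah's cardinals
these unions already give his bound.

As in [Sh 454a], a base of a topology is required to be closed under
intersections of two members, and $\aleph_0$ counts as a strong limit. We
write $B_\sigma$ for the family of unions of countable subfamilies of $B$.
Outside Shelah's cardinals, $|T|>|B|$ does not by itself make $B_\sigma$
larger than $B$.

\begin{example}\label{ex}
Let $\mu$ be infinite, and suppose that no strong limit $\lambda$ of
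cofinality $\aleph_0$ satisfies $\lambda\le\mu<2^\lambda$. Then some topology
with more than $\mu$ open sets has a base $B=B_\sigma$ of cardinality $\mu$.
\end{example}

CONSTRUCTION: Let $\theta$ be least with $2^\theta>\mu$. Either $\theta$ is
strong limit of uncountable cofinality, or $\theta\le2^\rho\le\mu$ for some
infinite $\rho$. In both cases $\theta^{\aleph_0}\le\mu$. On the ordinal sum
$\theta+\mu$, let $B$ consist of the countable subsets of $\theta$ and the
ordinals $\theta+\alpha$ for $\alpha\le\mu$.\done{ex}

\begin{theorem}\label{main} {\rm({\bf Main})}
Assume
\begin{enumerate}
\item[(a)] $\aleph_0\le\mu<\mu^{\aleph_0}$, and $\lambda$ is the least
infinite cardinal with $\lambda^{\aleph_0}>\mu$;
\item[(b)] $T$ is a topology with a base $B$ of cardinality at most $\mu$.
\end{enumerate}
Then
\begin{enumerate}
\item[(1)] Either $|B_\sigma|\le\mu$ or $|B_\sigma|=\mu^{\aleph_0}$.
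\item[(2)] In the second case there are $B'\subseteq B$ and a set $X_0$ of
points, both of cardinality at most $\lambda$, such that
$|\{U\cap X_0:U\in B'_\sigma\}|=\mu^{\aleph_0}$.
\item[(3)] The second case holds whenever $|T|>\mu$ and each subfamily of $B$
of cardinality $<\lambda$ generates at most $\mu$ unions.
\end{enumerate}
\end{theorem}

Remarks: Part (1) is trivial if $\mu^{\aleph_0}=\mu$, so it holds for every
infinite $\mu$. If $\lambda$ is strong limit of cofinality $\aleph_0$ and
$\lambda\le\mu<2^\lambda$, then (a) holds, $\mu^{\aleph_0}=2^\lambda$, and the
condition on subfamilies in (3) is automatic. Thus Theorem~\ref{main} includes
both parts of [Sh 454a, Theorem 2].

Two older results of the same kind are Stone's theorem [St], that a complete
metric space of infinite weight $\mu$ has at most $\mu$ or exactly
$\mu^{\aleph_0}$ points, and the theorem of Comfort and Hager [CoHa], that the
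cardinality $\kappa$ of an infinite $\sigma$-complete Boolean algebra
satisfies $\kappa^{\aleph_0}=\kappa$. From [Sh 454a] we take the plan of
building a tree of families of more than $\mu$ open sets, and of looking for a
linear order when this cannot be done. The splitting is obtained differently:
we classify open sets $x$ by the values $x\cap c$ for open $c$, and not by the
points they contain. This is what removes the covering numbers. The first part
of the argument needs neither points nor distributivity, so we give it for
lattices.

Throughout, a set is \emph{large} if it has more than $\mu$ elements and
\emph{small} otherwise. A union of at most $\mu$ small sets is small.

\begin{definition}\label{def}
\rm
\begin{enumerate}
\item[(1)] A complete lattice $L$ is \emph{meet-continuous} if
$c\wedge\bigvee D=\bigvee_{d\in D}(c\wedge d)$ for all $c\in L$ and directed
$D\subseteq L$. A subset $B$ of a lattice is \emph{join-dense} if whenever
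$x\not\le y$ there is $b\in B$ with $b\le x$ and $b\not\le y$.
\item[(2)] For $c,d\in L$ let $H(c,d)=\{x\in L:x\wedge c\le d\}$. A subset of
$L$ is \emph{closed} if it is an intersection of such sets.
\item[(3)] A \emph{pair} is $(u,N)$ with $u\in L$ and $N$ closed. It is
\emph{large} if $[u,N]=\{x\in N:u\le x\}$ is large. A pair $(u',N')$
\emph{refines} $(u,N)$ if $u\le u'$ and $N'\subseteq N$. Pairs $(u,N)$ and
$(u',N')$ are \emph{apart} if $u\notin N'$ or $u'\notin N$.
\end{enumerate}
\end{definition}

In a meet-continuous lattice, closed sets are closed downwards and under
directed joins, and $\{y:y\le x\}=H(1,x)$ is closed. If $L$ is a topology,
every closed subset of $L$ has the form $\{U\in L:U\cap Z=\emptyset\}$ for
some set $Z$ of points.

In \ref{cells}--\ref{joins} we assume:
\begin{enumerate}
\item[$(*)$] $L$ is a meet-continuous complete lattice, $B\subseteq L$ is
join-dense, $|B|\le\mu<|L|$, $\lambda\le\mu$ and $\cf\lambda=\aleph_0$. For
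each $A\subseteq B$ with $|A|<\lambda$, the set
$\{\bigvee t:t\subseteq A\}$ is small.
\end{enumerate}
Closing $B$ under finite joins (including $0$) affects neither $(*)$ nor our
conclusions, so we do this. Every $x$ is then the directed join of the members
of $B$ below it. Hence:
\begin{enumerate}
\item[$(\dagger)$] If $N$ is closed and $x\notin N$, then $b\notin N$ for some
$b\in B$ with $b\le x$. We may take $b$ above any given member of $B$ that is
below $x$.
\end{enumerate}
For $A\subseteq B$ and $S\subseteq L$, the \emph{$A$-cells} of $S$ are the
fibres of the map $x\mapsto\{b\in A:b\le x\}$ on $S$. A value of this map can
be recovered from its join, so there are at most $\mu$ $A$-cells when
$|A|<\lambda$.

\begin{observ}\label{cells}
If $S\subseteq L$ is large and $\theta<\lambda$, then $S$ has at least
$\theta$ large $A$-cells for some $A\subseteq B$ with $|A|<\lambda$.
\end{observ}

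PROOF: Every large $Q\subseteq L$ is split by some $b\in B$ into two large
parts, according to whether $b\le x$. Otherwise, removing the small part for
each $b$ would leave a large set whose members all lie above the same elements
of $B$, contrary to join-density.

Suppose the observation fails. Choose an increasing continuous sequence
$\langle A_i:i\le\theta\rangle$ with $A_0=\emptyset$, where $A_{i+1}$ is
obtained by adding one splitting element for each large $A_i$-cell of $S$.
Each step adds fewer than $\theta$ elements, so
$|A_i|\le\theta\cdot\theta<\lambda$ throughout. Let $Q$ be a large
$A_\theta$-cell. For $i<\theta$, the $A_i$-cell including $Q$ was split into
two large parts; let $P_i$ be the part disjoint from $Q$. The $P_i$ are
pairwise disjoint, and each includes a large $A_\theta$-cell. This is a
contradiction.\done{cells}

\begin{claim}\label{split}
For every $\theta<\lambda$, every large pair $(u,N)$ has $\theta$ large
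refinements that are pairwise apart.
\end{claim}

PROOF: For $e\ge u$ let
$S(e)=\{x\in[e,N]:\mbox{the interval $[e,x]$ is small}\}$.
\medskip

\underline{Case 1:} Every $S(e)$ is small.

Apply \ref{cells} to $[u,N]$, getting $A$. Consider a large $A$-cell,
corresponding to $t\subseteq A$. Put $u_t=u\vee\bigvee t$, choose $x_t$ in
this cell outside $S(u_t)$, and put $N_t=\{y:y\le x_t\}$. Then $(u_t,N_t)$ is
a large refinement of $(u,N)$. If $b\in t\setminus t'$, then $b\le u_t$ and
$b\not\le x_{t'}$, so $u_t\notin N_{t'}$. Thus these pairs are pairwise apart.
\medskip

\underline{Case 2:} $S=S(e)$ is large for some $e\ge u$.

Apply \ref{cells} to $S$, getting $A$. We may assume that each $b\in A$ is
below some member of $S$. Then $[e,c_b]$ is small, where $c_b=e\vee b$, so the
function $f_b(x)=x\wedge c_b$ takes at most $\mu$ values on $S$.

It suffices to find $A'\subseteq A$ such that
$f_{A'}(x)=\langle f_b(x):b\in A'\rangle$ has at least $\theta$ large fibres
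in $S$. Indeed, the fibre over $\bar d=\langle d_b:b\in A'\rangle$ is included
in $[u_{\bar d},N_{\bar d}]$, where
\[
u_{\bar d}=e\vee\bigvee_{b\in A'}d_b,\qquad
N_{\bar d}=N\cap\bigcap_{b\in A'}H(c_b,d_b),
\]
and $d_b\not\le d'_b$ implies $u_{\bar d}\notin N_{\bar d'}$.

Let $E_b$ be the set of values of $f_b$ whose fibres in $S$ are large. If
$|E_b|\ge\theta$ for some $b\in A$, take $A'=\{b\}$. Otherwise let
\[
S'=\{x\in S:f_b(x)\in E_b\mbox{ for all }b\in A\},
\]
so that $S\setminus S'$ is small. For $b\in A$ and $d,d'\in E_b$ with
$d\not\le d'$, choose $b'\in B$ with $b'\le d$ and $b'\not\le d'$. The set
$A^*$ of chosen elements has cardinality $<\lambda$. Since $b'\le c_b$, we
have $b'\le x$ iff $b'\le f_b(x)$. Hence $f_A$ is constant on each $A^*$-cell
of $S'$, and takes at most $\mu$ values on $S'$. Every large $A$-cell of $S$
therefore meets a large fibre of $f_A$. No fibre meets two $A$-cells, because
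for $x\in S$ we have $b\le x$ iff $f_b(x)=c_b$. So $A'=A$ is as
required.\done{split}

\begin{conclusion}\label{joins}
There is $B'\subseteq B$ with $|B'|\le\lambda$ whose subsets have at least
$\lambda^{\aleph_0}$ distinct joins. If $L$ is a topology, these joins have at
least $\lambda^{\aleph_0}$ distinct traces on some set $X_0$ of at most
$\lambda$ points.
\end{conclusion}

PROOF: Take cardinals $2\le\lambda_0<\lambda_1<\cdots$ with supremum
$\lambda$; then $\prod_n\lambda_n=\lambda^{\aleph_0}$. Starting from $(0,L)$,
use \ref{split} to choose large pairs $(u_s,N_s)$ for
$s\in\bigcup_m\prod_{n<m}\lambda_n$, so that the pairs at the immediate
successors of $s$ refine $(u_s,N_s)$ and are pairwise apart. For
$\eta\in\prod_n\lambda_n$ put $x_\eta=\bigvee_m u_{\eta\rest m}$. This is a
directed join, so $x_\eta\in[u_{\eta\rest m},N_{\eta\rest m}]$ for every $m$.
In particular the $x_\eta$ are distinct.

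Whenever $u_s\notin N_{s'}$, use $(\dagger)$ to choose $b_{s,s'}\in B$ below
$u_s$ and outside $N_{s'}$. Let $B'$ be the set of these elements, and put
$y_\eta=\bigvee\{b\in B':b\le x_\eta\}$. Distinct $\eta,\eta'$, taken in a
suitable order, extend nodes $s,s'$ with $u_s\notin N_{s'}$. Then
$b_{s,s'}\le y_\eta$ and $y_{\eta'}\in N_{s'}$, so $y_\eta\ne y_{\eta'}$.
For a topology, write $N_{s'}=\{U:U\cap Z_{s'}=\emptyset\}$ and put into $X_0$
one point of each $b_{s,s'}\cap Z_{s'}$. This point lies in
$y_\eta\setminus y_{\eta'}$.\done{joins}

\begin{proofof} {\bf (of Theorem~\ref{main}(1) and (2))}
\end{proofof}

We have $\lambda\le\mu$ and
$|B_\sigma|\le\mu^{\aleph_0}=\lambda^{\aleph_0}$. If $\lambda=\aleph_0$, then
$(*)$ holds for $L=T$ as soon as $|T|>\mu$, and \ref{joins} gives all three
parts of the theorem. So let $\lambda>\aleph_0$. By the minimality of
$\lambda$, we have $\theta^{\aleph_0}<\lambda$ for all $\theta<\lambda$, and
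consequently $\cf\lambda=\aleph_0$.

Assume that $B_\sigma$ is large; we must find $B'$ and $X_0$ as in (2). We may
assume that $B$ contains $\emptyset$ and is closed under finite unions. The
family $B_\sigma$ is closed under binary intersections and countable unions.
Until the end of \ref{cont}, the letters $c,d,e,u,v,x,y,z$ denote members of
$B_\sigma$, and intervals are taken in $B_\sigma$.

A \emph{box} is a set of the form
\[
C(u,Z)=\{x\in B_\sigma:u\subseteq x,\ x\cap Z=\emptyset\},
\]
where $Z$ is a set of points. A nonempty box has least element $u$ and is
closed under unions of increasing sequences. If $C(u,Z)$ and $C(u',Z')$ are
nonempty and disjoint, then $u\cup u'$ is not in both, so there is a point in
$(u\cap Z')\cup(u'\cap Z)$. This point distinguishes every member of one box
from every member of the other.

Suppose first that every large box includes $\theta$ pairwise disjoint large
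boxes, for every $\theta<\lambda$. Build a tree of large boxes $C(u_s,Z_s)$,
indexed as in the proof of \ref{joins}, in which the boxes at the immediate
successors of $s$ are disjoint subsets of the box at $s$. The set
$\bigcup_m u_{\eta\rest m}$ lies in every box along $\eta$. Let $X_0$ contain
a distinguishing point for each two disjoint boxes of the tree, and let $B'$
include, for each $s$, a countable subfamily of $B$ with union $u_s$. Both can
be taken of size at most $\lambda$, and they satisfy (2).

We may therefore fix a large box $C=C(u,Z)$ and an infinite
$\theta=\theta^{\aleph_0}<\lambda$ such that every disjoint family of large
boxes inside $C$ has at most $\theta$ members. The map $x\mapsto x\setminus u$
identifies $C$ with the countable unions from
$\{b\setminus u:b\in B,\ b\cap Z=\emptyset\}$. Boxes for this new base
correspond to boxes inside $C$, and (2) for the new base implies (2) for $B$.
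So we may assume:
\begin{enumerate}
\item[$\otimes$] $B_\sigma$ is large, and every disjoint family of large boxes
has at most $\theta$ members.
\end{enumerate}

For a set $Y$ of points let $o(Y)=|\{x\cap Y:x\in B_\sigma\}|$. The function
$o$ is monotone, and
\[
o\Big(\bigcup_nY_n\Big)\le\prod_no(Y_n),\qquad
o(x\setminus y)=|[x\cap y,x]|=|[y,x\cup y]|.
\]
Let $E_c$ be the set of those $d$ for which $\{x:x\cap c=d\}$ is large.

\begin{observ}\label{facts}
\begin{enumerate}
\item[(i)] $|E_c|\le\theta$, and if $x\cap c\in E_c$ then
$o(c\setminus x)\le\theta$.
\item[(ii)] If $o(x\setminus c)>\mu$, then $x\cap c\in E_c$.
\item[(iii)] If $e\subseteq c$ and $o(c\setminus e)\le\mu$, then
$x\cap c\in E_c$ for all but a small set of $x\supseteq e$.
\item[(iv)] If $x=\bigcup_nx_n$ and $o(x_n\setminus e)\le\mu$ for every
$n<\omega$, then $o(x\setminus e)\le\mu$.
\end{enumerate}
\end{observ}

PROOF: (i) For $d\subseteq c$, the fibre $\{y:y\cap c=d\}$ is the box
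$C(d,c\setminus d)$. So $|E_c|\le\theta$ by $\otimes$. If
$d\subseteq d'\subseteq c$, then $y\mapsto y\cup d'$ maps the fibre over $d$
injectively into the fibre over $d'$. Hence $d\in E_c$ implies
$[d,c]\subseteq E_c$. Take $d=x\cap c$.

(ii) The fibre over $x\cap c$ includes $[x\cap c,x]$.

(iii) For $x\supseteq e$ the value $x\cap c$ lies in the small set $[e,c]$.
So the exceptional $x$ lie in a union of at most $\mu$ small fibres.

(iv) Put $c_n=e\cup x_n$. By (iii), all but a small set of $y\in[e,e\cup x]$
satisfy $y\cap c_n\in E_{c_n}$ for every $n$. Since
$y=\bigcup_n(y\cap c_n)$, at most $\theta^{\aleph_0}=\theta$ members of the
interval satisfy this. So the interval is small.\done{facts}

\begin{claim}\label{local}
For some $e$, the set
$S_e=\{x:e\subseteq x,\ o(x\setminus e)\le\mu\}$ is large.
\end{claim}

PROOF: Write $x\preceq y$ if $o(x\setminus y)\le\mu$. This relation is
transitive, and by \ref{facts}(i),(ii) any two elements are comparable. Its
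strict part is given by $x\prec y$ iff $o(y\setminus x)>\mu$. For $u\prec v$
put $I(u,v)=\{z:u\preceq z\preceq v\}$. This set includes the large box
$[u,u\cup v]$. So a disjoint family of sets $I(u,v)$ has at most $\theta$
members.

We first show that some $D\subseteq B_\sigma$ with $|D|\le\theta^+$ meets
every $I(u,v)$. This is Kurepa's classical argument bounding the density of a
linear order. If there is no such $D$, choose $u_\alpha\prec v_\alpha$ for
$\alpha<\theta^{++}$ so that $I_\alpha=I(u_\alpha,v_\alpha)$ contains no
$u_\beta$ or $v_\beta$ with $\beta<\alpha$. For $\beta<\alpha$, either
$I_\alpha\cap I_\beta=\emptyset$ or
$u_\beta\prec u_\alpha\prec v_\alpha\prec v_\beta$. Under reverse inclusion
the $I_\alpha$ thus form a tree whose levels are disjoint families, hence of
size at most $\theta$. Some node then has height $\theta^+$. The left
endpoints of its predecessors are $\prec$-increasing. Pairing off consecutive
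ones gives $\theta^+$ disjoint sets $I(u,v)$, a contradiction.

Let $E=\bigcup_{c\in D}E_c$. Then $|E_\sigma|\le(\theta^+)^{\aleph_0}\le\mu$.
As $B_\sigma$ is large, it is enough to prove that
\[
B_\sigma=\bigcup\{S_e:e\in B\cup E_\sigma\}.
\]
Take $x$ that is in no $S_b$ with $b\in B$, and write $x=\bigcup_nb_n$ with
$b_n\in B$. Then $b_n\prec x$ for all $n$. By \ref{facts}(iv), for each $n$
there is $m$ with $b_n\prec b_m$. Choose $c_n\in D\cap I(b_n,b_m)$, so that
$b_n\preceq c_n\prec x$. By \ref{facts}(ii) we have $x\cap c_n\in E_{c_n}$,
and therefore $e=\bigcup_n(x\cap c_n)$ belongs to $E_\sigma$. Now
$e\subseteq x$ and $b_n\setminus e\subseteq b_n\setminus c_n$, so
$o(b_n\setminus e)\le\mu$ for every $n$. By \ref{facts}(iv) again,
$x\in S_e$.\done{local}

\begin{continuation}\label{cont} {\bf (of the proof of Theorem~\ref{main}(1)
and (2))}
\end{continuation}

Fix $e$ with $S_e$ large, and let $B_e=\{b\in B:o(b\setminus e)\le\mu\}$.
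Every member of $S_e$ is a countable union of members of $B_e$. By
\ref{facts}(iii) there is one $y\in S_e$ such that
$y\cap(e\cup b)\in E_{e\cup b}$ for all $b\in B_e$. By \ref{facts}(i),
\[
o(b\setminus y)\le\theta\quad\mbox{for all }b\in B_e.
\]
An element $x\in S_e$ is determined by $x\setminus y$ and $x\cap y$, and the
latter lies in the small set $[e,y]$. Hence $\{x\setminus y:x\in S_e\}$ is
large. Fewer than $\lambda$ sets have fewer than $\lambda$ countable unions.
So there is $B'\subseteq B_e$ of cardinality $\lambda$ on which
$b\mapsto b\setminus y$ is one-to-one.

For countable $A\subseteq B'$ put $Y_A=(\bigcup A)\setminus y$. Then
$o(Y_A)\le\theta^{\aleph_0}=\theta$. If $b\setminus y\subseteq Y_A$, then
$b\setminus y=b\cap Y_A$, so this inclusion holds for at most $\theta$ members
$b$ of $B'$. Consequently each fibre of $A\mapsto Y_A$ has at most
$\theta^{\aleph_0}=\theta$ elements, and there are $\lambda^{\aleph_0}$
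distinct sets $Y_A$.

For each $b\in B'$ choose at most $\theta$ points of $b\setminus y$ that
distinguish all the traces of members of $B_\sigma$ on $b\setminus y$. Let
$X_0$ be the set of all chosen points, so $|X_0|\le\lambda$. The trace of
$\bigcup A$ on $X_0$ determines its trace on each $b\setminus y$ with
$b\in B'$, and hence determines $Y_A$. Thus $B'$ and $X_0$ satisfy (2), and
(1) follows.

\begin{proofof} {\bf (of Theorem~\ref{main}(3))}
\end{proofof}

We may assume $\lambda>\aleph_0$. The hypotheses give $(*)$ for $L=T$. By
\ref{joins}, some $B'\subseteq B$ of cardinality at most $\lambda$ generates
more than $\mu$ unions. We may close $B'$ under binary intersections.

Suppose that $|B'_\sigma|\le\lambda$, and write $B'_\sigma=\bigcup_nF_n$ with
$|F_n|<\lambda$. The members of $F_n$ are unions from a single subfamily of
$B$ of size $<\lambda$, so $F_n$ generates at most $\mu$ unions. Hence some
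union $U$ of members of $B'$ differs, for every $n$, from
$U_n=\bigcup\{V\in F_n:V\subseteq U\}$. Choose $b_n\in B'$ with
$b_n\subseteq U$ and $b_n\not\subseteq U_n$. The set $\bigcup_nb_n$ belongs to
some $F_m$, which gives $b_m\subseteq U_m$, a contradiction.

So $|B'_\sigma|>\lambda$. Apply (1), with $\lambda$ in place of $\mu$, to the
topology on $\bigcup B'$ with base $B'$. It gives
$|B'_\sigma|=\lambda^{\aleph_0}=\mu^{\aleph_0}$.\done{main}

\begin{conclusion}\label{strong}
Let $\lambda$ be strong limit of cofinality $\aleph_0$, and let $T$ be a
topology with a base $B$ such that $|T|>|B|\ge\lambda$. Then there are
$B'\subseteq B$ and a set $X_0$ of points, both of cardinality at most
$\lambda$, with $|\{U\cap X_0:U\in B'_\sigma\}|=2^\lambda$.
\end{conclusion}

PROOF: By \ref{joins} with $\mu=|B|$, some subfamily of $B$ of size $\lambda$
generates $\lambda^{\aleph_0}=2^\lambda$ unions. Close it under binary
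intersections, and apply \ref{main}(3) and (2) to it with
$\mu=\lambda$.\done{strong}

Distributivity was used throughout the proof of \ref{main}(1). At strong limit
cardinals another argument can replace it.

\begin{theorem}\label{lattice}
Let $\lambda\le\mu$, with $\lambda$ strong limit of cofinality $\aleph_0$. If
$L$ is a meet-continuous complete lattice, $B\subseteq L$ is join-dense and
$|B|\le\mu<|L|$, then at least $2^\lambda$ elements of $L$ are joins of
countable subsets of $B$.
\end{theorem}

Here $(*)$ holds, so for $\lambda=\aleph_0$ this is \ref{joins}. Assume that
$\lambda>\aleph_0$ and that $B$ is closed under finite joins. Call a pair
$(b,N)$ \emph{basic} if it is large and $b\in B$. The next claim uses the
ramification method of Erd\H{o}s and Rado.

\begin{claim}\label{ramify}
Let $\aleph_0\le\theta<\rho<\lambda$, and suppose that the basic pair $(b,N)$
does not have $\theta$ pairwise apart basic refinements. Then there are a
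closed set $N'$, and elements $b_i$ and closed sets $M_i$ for $i<\rho$, such
that:
\begin{enumerate}
\item[(a)] $(b_i,N')$ is a basic refinement of $(b,N)$, and $b_i\notin M_i$;
\item[(b)] whenever $(b',N')$ is a basic refinement of $(b,N)$, the set
$\{i:b'\notin M_i\}$ has cardinality $<\theta$.
\end{enumerate}
\end{claim}

PROOF: For closed $M\subseteq N$ let
$K(M)=\{b'\in B:b\le b',\ [b',M]\mbox{ is large}\}$, and let
$M^\circ\subseteq M$ be the least closed set including $K(M)$. By $(\dagger)$,
each member of $[b,M]\setminus M^\circ$ lies in a small set $[b',M]$ with
$b'\in B$. So $[b,M]\setminus M^\circ$ is small, and $K(M^\circ)=K(M)$. Also
by $(\dagger)$, if $(u,M)$ is a large refinement of $(b,N)$, then
$u\in M^\circ$. Hence large refinements that are apart have different sets
$M^\circ$.

Put $\tau=2^{2^\rho}$. By \ref{split} and the preceding paragraph, there are
distinct closed sets $N_\alpha\subseteq N$, for $\alpha<\tau^+$, such that
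$N_\alpha$ is the least closed set including $K_\alpha=K(N_\alpha)$. Define
the \emph{type} of $\alpha$ over $\Gamma\subseteq\tau^+$ to be
\[
\Big\{\Delta\subseteq\Gamma:
K_\alpha\not\subseteq\bigcup_{\gamma\in\Delta}N_\gamma\Big\}.
\]
There are at most $\tau$ types over a set of size at most $\rho$, and
$\tau^\rho=\tau$. Closing off in $\rho^+$ steps, we get $W\subseteq\tau^+$ of
size at most $\tau$ such that, for $\Gamma\subseteq W$ with $|\Gamma|\le\rho$,
every type over $\Gamma$ realized outside $\Gamma$ is realized in
$W\setminus\Gamma$. Fix $\alpha\in\tau^+\setminus W$. Choose distinct
$\gamma_j\in W$, for $j<\rho$, so that $\gamma_j$ and $\alpha$ have the same
type over $\{\gamma_i:i<j\}$.

Let $b'\in K_\alpha$ and $J=\{i:b'\notin N_{\gamma_i}\}$. For $j\in J$, the
equality of types gives $b'_j\in K_{\gamma_j}$ lying outside $N_{\gamma_i}$
for all $i\in J\cap j$. The pairs $(b'_j,N_{\gamma_j})$, for $j\in J$, are
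pairwise apart basic refinements of $(b,N)$. Hence $|J|<\theta$.

Next let $J_0=\{i:K_\alpha\subseteq N_{\gamma_i}\}$. For $i<j$ in $J_0$, the
equality of types gives $K_{\gamma_j}\subseteq N_{\gamma_i}$, so
$N_{\gamma_j}\subsetneq N_{\gamma_i}$. For each $i\in J_0$ that has a
successor $i'$ in $J_0$, we can therefore choose
$b'_i\in K_{\gamma_i}\setminus N_{\gamma_{i'}}$. The pairs
$(b'_i,N_{\gamma_i})$ are again pairwise apart, so $|J_0|<\theta$.

Put $N'=N_\alpha$. For $i\notin J_0$ put $M_i=N_{\gamma_i}$ and choose
$b_i\in K_\alpha\setminus M_i$. Finally reindex by $\rho$.\done{ramify}

\begin{proofof} {\bf (of Theorem~\ref{lattice})}
\end{proofof}

Suppose that every basic pair has $\theta$ pairwise apart basic refinements,
for every $\theta<\lambda$. Then the tree in the proof of \ref{joins} can be
built from basic pairs, and the $x_\eta$ are $2^\lambda$ distinct countable
joins.

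Otherwise fix a basic pair and an infinite $\theta<\lambda$ for which this
fails. It fails also for every basic refinement of that pair. Take
$\theta<\lambda_0<\lambda_1<\cdots$ with supremum $\lambda$, and build a tree
of basic pairs $(b_s,N_s)$ with the fixed pair at the root. At a node $s$ of
length $n$, apply \ref{ramify} with $\rho=\lambda_n$, put the resulting pair
$(b_i,N')$ at $s^\frown\langle i\rangle$, and call the resulting closed sets
$M^s_i$. Let $x_\eta=\bigvee_mb_{\eta\rest m}$.

For $x\in L$ put $J(s,x)=\{i:x\notin M^s_i\}$. Let $s=\eta\rest n$. By
\ref{ramify}(a), $\eta(n)\in J(s,x_\eta)$. If $x_\eta\notin M^s_i$, then
$b_{\eta\rest m}\notin M^s_i$ for some $m>n$, so \ref{ramify}(b) gives
$|J(s,x_\eta)|\le\theta$. Thus, once $x_\eta$ and $\eta\rest n$ are known,
there are at most $\theta$ possibilities for $\eta(n)$. Each fibre of
$\eta\mapsto x_\eta$ has size at most $\theta^{\aleph_0}<\lambda$, and so the
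range has size $\lambda^{\aleph_0}=2^\lambda$.\done{lattice}

We can now solve the cardinality problem completely when only countable unions
are required to exist. A \emph{$\sigma$-topology} is a family of subsets of a
set, containing the empty set and the whole set, and closed under finite
intersections and countable unions. A \emph{base} for it is a subfamily,
closed under binary intersections, from which every member is obtained as a
union of any size. A lattice is \emph{$\aleph_0$-continuous} if it has a least
element and countable joins, and
$c\wedge\bigvee_nx_n=\bigvee_n(c\wedge x_n)$ for increasing sequences.

\begin{theorem}\label{spectrum}
For cardinals $\aleph_0\le\mu<\kappa$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some $\sigma$-topology of cardinality $\kappa$ has a base of
cardinality at most $\mu$.
\item[(b)] Some $\aleph_0$-continuous lattice of cardinality $\kappa$ has a
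join-dense subset of cardinality at most $\mu$.
\item[(c)] $\kappa\le2^\mu$, and no strong limit $\lambda$ of cofinality
$\aleph_0$ satisfies $\lambda<\kappa<2^\lambda$.
\end{enumerate}
\end{theorem}

PROOF: Clearly (a) implies (b).
\medskip

(b)$\Rightarrow$(c). Let $L$ and $B$ witness (b). Join-density gives
$\kappa\le2^\mu$. Let $\lambda<\kappa$ be strong limit of cofinality
$\aleph_0$; then $\lambda\le\mu$. We show that $\kappa\ge2^\lambda$.

We may assume that $B$ is a sublattice containing $0$. The set $L_0$ of joins
of increasing sequences from $B$ is closed under binary meets and countable
joins. Let $\hat L$ be the complete lattice of $\sigma$-ideals of $L_0$, that
is, of nonempty subsets closed downwards and under countable joins. The join
of a directed family $\{I_j\}$ consists of the $x\in L_0$ that lie below
$\bigvee_nx_n$ for some increasing sequence from $\bigcup_jI_j$. Such an $x$
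equals $\bigvee_n(x\wedge x_n)$, so if also $x\in I$, then
$x\in\bigvee_j(I\cap I_j)$. Thus $\hat L$ is meet-continuous.

The principal ideals of members of $B$ are join-dense in $\hat L$, and their
countable joins are principal ideals of members of $L_0$. The map
$x\mapsto\{y\in L_0:y\le x\}$ is one-to-one from $L$ into $\hat L$, so
$|\hat L|>\mu$. Theorem~\ref{lattice} now gives
$\kappa\ge|L_0|\ge2^\lambda$.
\medskip

(c)$\Rightarrow$(a). Let $\theta\le\mu$ be least with $2^\theta\ge\kappa$. If
$2^\theta=\kappa$, use the discrete space on $\theta$. So assume
$\kappa<2^\theta$. By (c), $\theta$ is not a strong limit of cofinality
$\aleph_0$. Fix $P\subseteq{}^\theta2$ with $|P|=\kappa$.
\medskip

\underline{Case 1:} $\cf\theta>\aleph_0$.

Let $\Omega$ be the topological sum of the Cantor cubes ${}^\beta2$, for
$\beta<\theta$. Let $T$ consist of the open $U\subseteq\Omega$ such that
either $U\cap{}^\beta2=\emptyset$ for all large enough $\beta$, or for some
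finite $F\subseteq P$,
\[
U\cap{}^\beta2={}^\beta2\setminus\{p\rest\beta:p\in F\}
\quad\mbox{for all large enough }\beta.
\]
This family is closed under finite intersections. Any countably many members
of $P$ have distinct restrictions to all large enough $\beta$. So a countable
union of sets of the second kind, with finite sets $F_n$, is of the second
kind with finite set $\bigcap_nF_n$. Since $\cf\theta>\aleph_0$, it follows
that $T$ is a $\sigma$-topology. The clopen subsets of the summands form a
base of size $\theta$.

For $\alpha<\theta$, the space $\bigcup_{\beta<\alpha}{}^\beta2$ has at most
$2^{|\alpha|+\aleph_0}<\kappa$ open sets, so $|T|\le\kappa$. Taking $F=\{p\}$
for $p\in P$ shows that $|T|=\kappa$.
\medskip

\underline{Case 2:} $\cf\theta=\aleph_0$, and $\theta$ is not strong limit.

Here we use the following result of Shelah [Sh 430, Claim 3.4(3)]. It is our
only appeal to pcf theory.
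\begin{quote}
If $\theta$ is singular and $\theta<2^{<\theta}<2^\theta$, then for each
regular $\chi$ with $\theta<\chi<2^{<\theta}$, some tree with fewer than
$\theta$ nodes has at least $\chi$ branches of a common height.
\end{quote}
Choose infinite cardinals $\rho_n$ increasing to $\theta$, with
$2^{\rho_0}\ge\theta$. Then
$\theta<\theta^{\aleph_0}\le2^{\rho_0}<\kappa$, and
$2^{<\theta}\le\kappa<2^\theta$. As $2^\theta=(2^{<\theta})^{\aleph_0}$, the
supremum $2^{<\theta}$ is not attained. So the quoted result applies to
$\chi=(2^{\rho_n})^+$. It gives pairwise disjoint trees $\Omega_n$, each with
fewer than $\theta$ nodes, and distinct branches $r^n_s\subseteq\Omega_n$ for
$s\in{}^{\rho_n}2$. Put
\[
\Omega=\bigcup_n\Omega_n,\qquad
R_p=\bigcup_nr^n_{p\rest\rho_n}\quad(p\in P).
\]
The sets $R_p$ are distinct. Let $\mathcal Z$ consist of $\Omega$ and all
downward closed subsets of finite unions of sets $R_p$. It is closed under
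finite unions and arbitrary intersections. Each finite union of sets $R_p$ has
at most $\theta^{\aleph_0}$ downward closed subsets, so $|\mathcal Z|=\kappa$.
Hence
\[
T=\{(\Omega\setminus Z)\cup a:Z\in\mathcal Z,\
a\subseteq\Omega\mbox{ countable}\}
\]
is a $\sigma$-topology of cardinality $\kappa$. The finite subsets of $\Omega$
form a base of size at most $\theta$.\done{spectrum}

\begin{concluding}
\rm
\begin{enumerate}
\item[(1)] Both values $\mu$ and $\mu^{\aleph_0}$ occur in \ref{main}(1): take
for $B$ the initial segments of $\mu$, or the finite subsets of $\mu$. By
Example~\ref{ex}, the condition on subfamilies in \ref{main}(3) can be omitted
only at the cardinals where it is automatic.
\item[(2)] In a hereditarily Lindel\"of space $T=B_\sigma$. So such a space,
of any infinite weight $\mu$, has exactly $\mu$ or exactly $\mu^{\aleph_0}$
open sets.
\item[(3)] Theorem~\ref{lattice} applies to all frames and all algebraic
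lattices. For instance, let $\lambda$ be strong limit of cofinality
$\aleph_0$. A group of cardinality $\mu\ge\lambda$ with more than $\mu$
subgroups has at least $2^\lambda$ countable subgroups. A ring of cardinality
$\mu\ge\lambda$ with more than $\mu$ ideals has at least $2^\lambda$ countably
generated ideals.
\item[(4)] If $\lambda\le\mu<2^\lambda$ for such a $\lambda$, then by
Theorem~\ref{lattice} the dichotomy \ref{main}(1) holds for the countable
joins from any join-dense subset, of size at most $\mu$, of a meet-continuous
complete lattice. We do not know whether this extension holds for every $\mu$.
\end{enumerate}
\end{concluding}

\end{document}
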